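\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\calclayout

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\osc}{osc}
\let\div\relax
\DeclareMathOperator{\div}{div}
\newcommand{\re}{\mathbb{R}}
\newcommand{\pom}{\partial\Omega}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\theenumi}{\alph{enumi}}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Carleson measure estimates and $A_\infty$: a short proof]{Carleson measure estimates and the $A_\infty$ property in 1-sided chord-arc domains: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

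\subjclass[2020]{31B05, 35J08, 35J25, 42B37}
\keywords{Elliptic measure, Carleson measures, $A_\infty$ weights, covering lemmas}

\begin{abstract}
Let $L=-\div(A\nabla)$ be a real, possibly non-symmetric, uniformly elliptic operator in a 1-sided chord-arc domain. A theorem of Cavero, Hofmann, Martell and Toro says that the elliptic measure of $L$ is an $A_\infty$ weight with respect to surface measure exactly when the bounded solutions of $Lu=0$ satisfy Carleson measure estimates. We give a short proof of both implications. It rests on a covering lemma for surface balls, an average over signs, and the maximum principle. No dyadic grid on the boundary, sawtooth domain or corona decomposition is needed. The perturbation theorems of the same authors are recovered as an application.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and Main results}

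Dahlberg \cite{Dah} proved that the harmonic measure of a Lipschitz domain is an $A_\infty$ weight with respect to surface measure. David and Jerison \cite{DJ} and Semmes \cite{Sem} extended this to chord-arc domains. For operators with bounded measurable coefficients the conclusion can fail even in a half-plane \cite{CFK}, so it is useful to have a criterion that can be checked by integrating by parts. In Lipschitz domains such a criterion was found by Kenig, Kirchheim, Pipher and Toro \cite{KKiPT}, following \cite{KKoPT}: it suffices that bounded solutions satisfy a Carleson measure estimate. Cavero, Hofmann, Martell and Toro then obtained the following characterization. The terminology is recalled in Section \ref{sec:prelim}.

\begin{theorem}[{\cite[Theorem 1.1]{CHMT}}]\label{thm:main}
Let $L$ be a real elliptic operator, symmetric or not, in a 1-sided chord-arc domain $\Omega\subset\re^{n+1}$, $n\ge2$. Then \textup{(a)} and \textup{(b)} below are equivalent.
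\begin{enumerate}
\item There is $C_0$ such that every weak solution $u\in W^{1,2}_{\rm loc}(\Omega)\cap L^\infty(\Omega)$ of $Lu=0$ satisfies
\begin{equation}\label{CME}
\iint_{B(x,r)\cap\Omega}|\nabla u|^2\,\delta\,dY\le C_0\,r^n\|u\|_{L^\infty(\Omega)}^2,\qquad x\in\pom,\quad 0<r<\infty.
\end{equation}
\item $\omega_L\in A_\infty(\pom)$.
\end{enumerate}
\end{theorem}

The purpose of this note is to give a simpler proof. It is quantitative, and both $\Omega$ and $\pom$ may be bounded or unbounded.

We know of two earlier routes to (a)$\implies$(b). The first is that of \cite{KKiPT,CHMT}, extended in \cite{FP,CDMT}. A set of small elliptic measure is covered by nested families of dyadic cubes (a ``good $\varepsilon_0$-cover''), and from these one builds a single solution that oscillates in every generation. Each oscillation has to survive the interference of all the other generations. In \cite{CHMT} this requires two small parameters, auxiliary subcubes and a case analysis. The second route is due to Garnett, Mourgoglou and Tolsa \cite{GMT} for the Laplacian, and was developed for variable coefficients in \cite{AGMT,CHM}. It is designed for domains without connectivity. Solutions attached to low-density stopping cubes are added with random signs, this produces a corona decomposition, and $A_\infty$ is deduced from the decomposition.

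The converse is proved in \cite{CHMT} by integrating by parts in sawtooth domains and applying a John--Nirenberg lemma for Carleson measures. In \cite{FP,AHMT,CDMT} one finds estimates with respect to elliptic measure, from which it follows by a change of measure. A version of Theorem \ref{thm:main} in the Heisenberg group has recently been given by Cao \cite{Cao}.

Our argument is as follows. A set $F$ of small elliptic measure can be enlarged $N$ times, with $N$ large, by adding disjoint surface balls of total surface measure $\gtrsim\sigma(F)$. At least half of each ball, in elliptic measure, is new (Lemma \ref{lem:cover}). The solution whose data is the indicator of the new part has energy at least comparable to the surface measure of the ball, simply because it decays away from the ball (Lemma \ref{lem:energy}). The new parts are disjoint, so under (a) their energies have a bounded sum. Thus $\sigma(F)\lesssim1/N$ after normalization, which is (b). For the converse, the maximum principle gives \eqref{CME} with the Green function in place of $\delta$, and the same covering lemma allows us to exchange the two weights.

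Several ingredients are borrowed. Averaging over signs for solutions with disjointly supported data is the idea of \cite{GMT}, which together with \cite{CHM} is the closest earlier work on (a)$\implies$(b). Lemma \ref{lem:cover} is a Calder\'on--Zygmund type iteration and a weak relative of the covers of \cite{KKoPT}. Lemma \ref{lem:power} is the classical self-improvement of $A_\infty$ \cite{CF}, and Lemma \ref{lem:transfer} is a form of Carleson's embedding argument. The estimate in Proposition \ref{prop:green} is known \cite{AHMT,FP}. We prove it by the Riesz decomposition argument of potential theory, a version of which is also used in \cite{Cao}. The simplification comes from the way these are combined with Lemma \ref{lem:energy}. That lemma treats one set at a time and asks only that it carry a fixed fraction of the elliptic measure of a ball. So there is no interference to control and no corona decomposition to build. All the statements named in this paragraph are proved below.

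The same tools give the perturbation theorem of \cite[Section 4]{CHMT}, which extends the work of Fefferman, Kenig and Pipher \cite{FKP}. For a matrix $D=(d_{ij})$ we write $\div_C D=(\sum_i\partial_i d_{ij})_j$.

\begin{theorem}[\cite{CHMT}]\label{thm:pert}
Let $L_0$ and $L_1$ be real elliptic operators with matrices $A_0$ and $A_1$ in a 1-sided chord-arc domain $\Omega\subset\re^{n+1}$, $n\ge 2$. Suppose that $A_0-A_1=P+D$, where $P$ and $D$ are bounded and $D$ is antisymmetric and locally Lipschitz. Put
\[
V(Y)=\delta(Y)^{-2}\sup_{B(Y,\delta(Y)/2)}|P|^2+|\div_C D(Y)|^2,
\]
and assume that $\iint_{B(x,r)\cap\Omega}V\delta\,dY\le Cr^n$ for $x\in\pom$ and $0<r<\diam(\pom)$. If one of $\omega_{L_0}$, $\omega_{L_1}$ belongs to $A_\infty(\pom)$, then so does the other.
\end{theorem}

The case $D=0$ is the Carleson perturbation theorem of \cite{CHMT}. The case $P=0$ contains their comparison of an operator with its transpose and with its symmetric part.

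Section \ref{sec:prelim} fixes the notation and lists the standard estimates that we quote. Theorem \ref{thm:main} is proved in Section \ref{sec:main}, and Theorem \ref{thm:pert} in Section \ref{sec:pert}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}
\begin{itemize}
\item We write $\delta(Y)=\dist(Y,\pom)$, $\sigma=H^n|_{\pom}$ and $d=\diam(\pom)\in(0,\infty]$.

\item If $B=B(x,r)$ is an open ball centered on $\pom$, then $\Delta=\Delta(x,r)=B\cap\pom$ is its surface ball. Concentric dilates are written $tB$ and $t\Delta$.

\item For $Y\in\Omega$ we choose a nearest point $\hat y\in\pom$ and put $B_Y=B(\hat y,2\delta(Y))$ and $\Delta_Y=B_Y\cap\pom$. Then $Y\in B_Y$. If $Y\in B$, with $B$ centered on $\pom$, then $B_Y\subset4B$.

\item The constants in $\lesssim$ and $\approx$ depend only on $n$, the 1-sided chord-arc and ellipticity constants, and the constants in the hypothesis being assumed.

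\item Vitali's lemma means the following: any family of balls with bounded radii has a countable disjoint subfamily $\{B_i\}$ such that the balls $5B_i$ cover the union of the family.

\item The Whitney cubes of $\Omega$ are closed dyadic cubes $I$, of side $\ell(I)$, that tile $\Omega$ and satisfy $4\diam(I)\le\dist(I,\pom)\le40\diam(I)$.
\end{itemize}

\subsection{Some definitions}

\begin{definition}
A domain $\Omega\subset\re^{n+1}$ is a \emph{1-sided chord-arc domain} if it has these three properties.
\begin{itemize}
\item \emph{Corkscrews.} For some $c_0\in(0,1/2]$ and every $\Delta=\Delta(x,r)$ with $r<d$, there is a point $X_\Delta$ with $B(X_\Delta,c_0r)\subset B(x,r)\cap\Omega$. Any such point is called a corkscrew point for $\Delta$. In particular, $Y$ is one for $\Delta_Y$.
\item \emph{Harnack chains.} Points $X,X'\in\Omega$ with $\delta(X),\delta(X')\ge\rho$ and $|X-X'|<\Theta\rho$ are joined by at most $C(\Theta)$ open balls $B_i\subset\Omega$, each meeting the next, with $\diam(B_i)\approx\dist(B_i,\pom)$.
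\item \emph{Ahlfors regularity.} $\sigma(\Delta(x,r))\approx r^n$ for $x\in\pom$ and $0<r<d$. The upper bound then holds for all $r>0$.
\end{itemize}
\end{definition}

An \emph{elliptic operator} is $L=-\div(A\nabla)$, where $A$ is a real measurable matrix with $A\xi\cdot\xi\ge\Lambda^{-1}|\xi|^2$ and $|A\xi\cdot\zeta|\le\Lambda|\xi||\zeta|$ almost everywhere. Its transpose is $L^\top=-\div(A^\top\nabla)$. Solutions are weak solutions in $W^{1,2}_{\rm loc}$, and we take their continuous representatives. The elliptic measure $\omega^X=\omega^X_L$ is a Borel measure on $\pom$ of mass at most $1$. For every Borel set $E\subset\pom$, the function $X\mapsto\omega^X(E)$ is a solution.

\begin{definition}\label{def:Ainfty}
We write $\omega_L\in A_\infty(\pom)$ if there are $\alpha,\beta\in(0,1)$ such that
\[
\omega^{X_{\Delta_0}}(F)\le\alpha\,\omega^{X_{\Delta_0}}(\Delta)\implies\sigma(F)\le\beta\,\sigma(\Delta)
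\]
whenever $B\subset B_0$ are balls centered on $\pom$ of radii less than $d$, with surface balls $\Delta$ and $\Delta_0$, and $F\subset\Delta$ is a Borel set.
\end{definition}

\subsection{PDE estimates}

We use the interior estimates of Caccioppoli, Moser and Harnack, and the two lemmas below. These lemmas are the standard background of the subject and hold for every elliptic operator in a 1-sided chord-arc domain, whether or not its elliptic measure is absolutely continuous. They go back to \cite{GW,Bou,CFMS,JK}. See \cite{HK} and \cite[Sections 14--15]{DFM} for non-symmetric operators, and \cite[Section 2]{AHMT} or \cite[Section 3]{CDMT} for the present class of domains.

\begin{lemma}\label{lem:G}
The Green function $G$ of $L$ satisfies $0<G(X,Y)\lesssim|X-Y|^{1-n}$. The function $G(\cdot,Y)$ vanishes continuously on $\pom$, and $G(X,\cdot)$ solves $L^\top g=0$ in $\Omega\setminus\{X\}$. If $\psi$ is bounded and compactly supported in $\Omega$, then $p=\iint_\Omega G(\cdot,Y)\psi(Y)\,dY$ is a continuous weak solution of $Lp=\psi$.
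\end{lemma}

\begin{lemma}\label{lem:w}
Let $\Delta=\Delta(x,r)$ with $r<d$, and let $X\in\Omega$ with $\delta(X)\ge c_0r$. Then:
\begin{enumerate}
\item \textup{(Non-degeneracy)} $\omega^{X_\Delta}(\Delta)\gtrsim1$.
\item \textup{(Doubling)} $\omega^X(2\Delta)\lesssim\omega^X(\Delta)$.
\item \textup{(Change of pole)} $\omega^X(F)\approx\omega^X(\Delta)\,\omega^{X_\Delta}(F)$ for Borel sets $F\subset\Delta$.
\item \textup{(CFMS)} If $4r<d$ and $\delta(X)\ge4r$, then $\omega^X(\Delta)\approx r^{n-1}G(X,X_\Delta)$.
\end{enumerate}
\end{lemma}

Parts (b) and (c) are usually stated for $X\notin B(x,Cr)$. For the remaining poles they follow from (a), since a Harnack chain then gives $\omega^X\approx\omega^{X_\Delta}$.

By (c), the quotient $\omega^{X_{\Delta_0}}(F)/\omega^{X_{\Delta_0}}(\Delta)$ in Definition \ref{def:Ainfty} is comparable to $\omega^{X_\Delta}(F)$. Hence $\omega_L\in A_\infty(\pom)$ if and only if, for some $\alpha,\beta\in(0,1)$,
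\begin{equation}\label{Ainfty}
\omega^{X_\Delta}(F)\le\alpha\implies\sigma(F)\le\beta\,\sigma(\Delta)
\end{equation}
for all surface balls $\Delta$ of radius less than $d$ and all Borel sets $F\subset\Delta$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Both implications use the following lemma.

\begin{lemma}\label{lem:cover}
For each $\varepsilon\in(0,1)$ there is $K>1$ with the following property. Let $\Delta=\Delta(x,r)$ with $r<d$, let $\omega=\omega^{X_\Delta}$, and let $F\subset\Delta$ be a Borel set with $\omega(F)<K^{-N}$ for some integer $N\ge1$. Then there are relatively open sets
\[
F\subset O_N\subset O_{N-1}\subset\dots\subset O_0\subset2\Delta
\]
and, for $1\le k\le N$, a countable family $\F_k$ of disjoint surface balls contained in $O_{k-1}$, of radii at most $2^{-k}r$, such that
\begin{equation}\label{cover}
\omega(\Delta'\cap O_k)\le\varepsilon\,\omega(\Delta')\quad\text{for }\Delta'\in\F_k,
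\qquad\qquad
\sum_{\Delta'\in\F_k}\sigma(\Delta')\gtrsim\sigma(O_k).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:w}(a),(b) and Harnack's inequality, there is a uniform $\kappa\ge2$ such that $\omega(\Delta(y,r))\ge\kappa^{-1}$ and $\omega(\Delta(y,2s))\le\kappa\,\omega(\Delta(y,s))$ for $y\in2\Delta$ and $s\le r$. Put $K=\kappa^2/\varepsilon$. We construct the sets by downward induction so that
\begin{equation}\label{induction}
\omega(O_k)\le K^{-k},\qquad O_k\subset(1+2^{-k})\Delta.
\end{equation}
Outer regularity provides $O_N$. Suppose that $O_k$ has been constructed, with $k\ge1$. For $y\in O_k$ consider the inequality
\[
\omega(\Delta(y,2^{-j}r)\cap O_k)\le\varepsilon\,\omega(\Delta(y,2^{-j}r)).
\]
It holds for $j=k$, because $K^{-k}\le\varepsilon\kappa^{-k-1}\le\varepsilon\,\omega(\Delta(y,2^{-k}r))$. It fails for all large $j$, because $O_k$ is open. Attach to $y$ the ball given by the largest $j$ for which it holds. From these balls Vitali's lemma selects a disjoint family $\F_k$ with $O_k\subset\bigcup_{\F_k}5\Delta'$, and \eqref{cover} follows by Ahlfors regularity.

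Let $O_{k-1}=O_k\cup\bigcup_{\F_k}\Delta'$, which is contained in $(1+2^{-k+1})\Delta$. The inequality above fails for each $\frac12\Delta'$, so
\[
\sum_{\F_k}\omega(\Delta')\le\kappa\sum_{\F_k}\omega(\tfrac12\Delta')\le\frac\kappa\varepsilon\sum_{\F_k}\omega(\tfrac12\Delta'\cap O_k)\le\frac\kappa\varepsilon\,\omega(O_k).
\]
Hence $\omega(O_{k-1})\le(1+\kappa/\varepsilon)\,\omega(O_k)\le K^{-k+1}$, and \eqref{induction} holds for $k-1$.
\end{proof}

\subsection{From the Carleson measure estimate to $A_\infty$}

We need a lower bound for the energy of a single solution.

\begin{lemma}\label{lem:energy}
For each $c_1>0$ there is $M\ge1$ with the following property. Let $B=B(x,r)$ with $x\in\pom$ and $Mr<d$, and let $E\subset\Delta$ be a Borel set with $\omega^{X_\Delta}(E)\ge c_1$. Then $u(X)=\omega^X(E)$ satisfies
\[
\sigma(\Delta)\le M\iint_{MB\cap\Omega}|\nabla u|^2\,\delta\,dY.
\]
\end{lemma}

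Granting this for the moment, we prove the first implication.

\begin{proof}[Proof of Theorem \ref{thm:main}, \textup{(a)}$\implies$\textup{(b)}]
Let $\Delta=\Delta(x,r)$ with $r<d$, let $\omega=\omega^{X_\Delta}$, and apply Lemma \ref{lem:cover} with $\varepsilon=1/2$ to a Borel set $F\subset\Delta$ with $\omega(F)<K^{-N}$. To each $\Delta'\in\F_k$ associate its new part
\[
E=\Delta'\setminus O_k\subset O_{k-1}\setminus O_k.
\]
These sets are pairwise disjoint as $k$ and $\Delta'$ vary. Since $\omega(E)\ge\frac12\omega(\Delta')$, a change of pole gives $\omega^{X_{\Delta'}}(E)\ge c_1$ for a uniform $c_1>0$. Let $M$ be given by Lemma \ref{lem:energy}, fix an integer $k_0$ with $2^{k_0}\ge M$, and suppose that $N>k_0$.

List the balls of the families $\F_k$, $k_0<k\le N$, as $\Delta_1,\Delta_2,\dots$, with new parts $E_1,E_2,\dots$, and put $u_j(X)=\omega^X(E_j)$. Each $\Delta_j$ is centered in $2\Delta$ and has radius less than $r/M$. So \eqref{cover} and Lemma \ref{lem:energy} give
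\[
(N-k_0)\,\sigma(F)\lesssim\sum_j\sigma(\Delta_j)\lesssim\sum_j\iint_{B(x,3r)\cap\Omega}|\nabla u_j|^2\,\delta\,dY.
\]
For every finite $J$,
\[
\sum_{j\le J}|\nabla u_j|^2=2^{-J}\sum_{s\in\{-1,1\}^J}\Big|\nabla\sum_{j\le J}s_ju_j\Big|^2.
\]
Each $\sum_{j\le J}s_ju_j$ is a solution bounded by $1$ in absolute value, because the $E_j$ are disjoint. Applying \eqref{CME} to these solutions and letting $J$ increase, we obtain
\[
(N-k_0)\,\sigma(F)\lesssim C_0\,(3r)^n\lesssim C_0\,\sigma(\Delta).
\]
For a uniform choice of $N$ this gives $\sigma(F)\le\frac12\sigma(\Delta)$. Thus \eqref{Ainfty} holds with $\alpha=\frac12K^{-N}$ and $\beta=\frac12$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:energy}]
Let $T\ge4/c_0$ with $Tr<d$, and let $Z=X_{T\Delta}$. Then $\delta(Z)\ge c_0Tr\ge4r$, and $|Z-X_\Delta|\ge\delta(Z)-r\ge c_0Tr/2$. By Lemmas \ref{lem:w}(d) and \ref{lem:G},
\[
u(Z)\le\omega^Z(\Delta)\lesssim r^{n-1}G(Z,X_\Delta)\lesssim T^{1-n},
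\]
with constants independent of $T$. Since $n\ge2$, we can fix $T$, depending on $c_1$, so that $u(Z)\le c_1/2$. We will take $M\ge T$. From here on the constants may depend on $c_1$.

Join $X_\Delta$ to $Z$ by a Harnack chain $\{B_i\}$. It has boundedly many balls, all of radius $\approx r$. They have slightly larger concentric dilates $B_i^*\subset CB\cap\Omega$ on which $\delta\approx r$. Since $u(X_\Delta)-u(Z)\ge c_1/2$, one of the balls satisfies $\osc_{B_i}u\gtrsim1$. Let $\bar u$ be the mean of $u$ on $B_i^*$. Moser's estimate for $u-\bar u$ and Poincar\'e's inequality give
\[
1\lesssim\sup_{B_i}|u-\bar u|^2\lesssim r^{-n-1}\iint_{B_i^*}|u-\bar u|^2\,dY\lesssim r^{-n}\iint_{B_i^*}|\nabla u|^2\,\delta\,dY.
\]
As $\sigma(\Delta)\approx r^n$, the lemma holds for $M$ large enough.
\end{proof}

\subsection{From $A_\infty$ to the Carleson measure estimate}\label{sec:converse}

With the Green function as the weight, the estimate holds for every operator.

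\begin{proposition}\label{prop:green}
There is a uniform $M\ge1$ such that every solution of $Lu=0$ in $\Omega$ with $|u|\le1$ satisfies
\begin{equation}\label{green}
\iint_{B\cap\Omega}|\nabla u(Y)|^2\,G(X,Y)\,dY\lesssim\omega^X(\Delta)
\end{equation}
whenever $B=B(x,r)$, $x\in\pom$, $X\in\Omega$ and $Mr<\min\{d,\delta(X)\}$.
\end{proposition}

\begin{proof}
Let $e=2A\nabla u\cdot\nabla u$. Testing the equation with $2u\varphi$, $\varphi\in C_c^\infty(\Omega)$, shows that $L(u^2)=-e$. Let $0\le\psi\le e$ be bounded and compactly supported in $\Omega$, and let $p$ be its Green potential, as in Lemma \ref{lem:G}. By dominated convergence, $p$ tends to $0$ at $\pom$ and at infinity. So $p+u^2-1$ is a subsolution whose upper limit there is at most $0$, and the maximum principle gives $p\le1-u^2\le1$. Letting $\psi$ increase to $e$, we get
\begin{equation}\label{global}
\iint_\Omega|\nabla u(Y)|^2\,G(Z,Y)\,dY\le\Lambda/2,\qquad Z\in\Omega.
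\end{equation}
Now take $M=8/c_0$ and $Z=X_{M\Delta}$, so that $\delta(X),\delta(Z)\ge8r$. For $Y\in B\cap\Omega$, apply Lemma \ref{lem:w}(d) to $\Delta_Y$, and then Lemma \ref{lem:w}(c) to $\Delta_Y\subset4\Delta$:
\[
\frac{G(X,Y)}{G(Z,Y)}\approx\frac{\omega^X(\Delta_Y)}{\omega^Z(\Delta_Y)}\approx\frac{\omega^X(4\Delta)}{\omega^Z(4\Delta)}\lesssim\omega^X(\Delta).
\]
The last step uses doubling, non-degeneracy and Harnack's inequality. Thus \eqref{green} follows from \eqref{global}.
\end{proof}

The next two lemmas let us replace $G$ by $\delta$.

\begin{lemma}\label{lem:power}
If $\omega_L\in A_\infty(\pom)$, there is $\theta\in(0,1)$ such that $\sigma(F)\lesssim\omega^{X_\Delta}(F)^\theta\,\sigma(\Delta)$ for all surface balls $\Delta$ of radius less than $d$ and all Borel sets $F\subset\Delta$.
\end{lemma}

\begin{proof}
Let $\alpha,\beta$ be as in \eqref{Ainfty}. Apply Lemma \ref{lem:cover} with $\varepsilon$ so small that \eqref{cover} and a change of pole give $\omega^{X_{\Delta'}}(\Delta'\cap O_k)\le\alpha$ for $\Delta'\in\F_k$. Then $\sigma(\Delta'\setminus O_k)\ge(1-\beta)\sigma(\Delta')$, and so
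\[
\sigma(O_{k-1})\ge\sigma(O_k)+(1-\beta)\sum_{\F_k}\sigma(\Delta')\ge(1+c)\,\sigma(O_k)
\]
for a uniform $c>0$. Hence $\omega^{X_\Delta}(F)<K^{-N}$ implies $\sigma(F)\le(1+c)^{-N}\sigma(2\Delta)$, for every $N\ge1$. This proves the lemma for any $\theta\le\log(1+c)/\log K$.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $B$ be a ball centered on $\pom$, and let $\mu,\nu$ be Borel measures on $4\Delta$. Let $m$ be a Borel measure and $h\ge0$ a Borel function on $B\cap\Omega$. Suppose that for some $\theta\in(0,1)$, all $Y\in B\cap\Omega$ and all Borel sets $U\subset4\Delta$,
\[
m(5B_Y)\lesssim\mu(\Delta_Y),\qquad h(Y)\,\mu(\Delta_Y)\lesssim\nu(\Delta_Y),\qquad\nu(U)\lesssim\mu(U)^\theta\lesssim1.
\]
Then $\int h\,dm\lesssim1$.
\end{lemma}

\begin{proof}
Given $\lambda>0$, apply Vitali's lemma to the balls $B_Y$ with $h(Y)>\lambda$. Let $U$ be the union of the surface balls $\Delta_Y$ that are selected. Summing the first two hypotheses over these disjoint balls gives
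\[
m(\{h>\lambda\})\lesssim\mu(U),\qquad\qquad\lambda\,\mu(U)\lesssim\nu(U)\lesssim\mu(U)^\theta.
\]
Hence $m(\{h>\lambda\})\lesssim\min\{1,\lambda^{-1/(1-\theta)}\}$, which is integrable over $0<\lambda<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, \textup{(b)}$\implies$\textup{(a)}]
We may assume that $|u|\le1$. Let $T=11M/c_0$, with $M$ as in Proposition \ref{prop:green}, and let $B=B(x,r)$ with $x\in\pom$.

Suppose first that $Tr<d$. Put $X=X_{T\Delta}$ and $g=G(X,\cdot)$, and note that $\delta(X)\ge11Mr$. We apply Lemma \ref{lem:transfer} with
\[
\mu=\omega^X,\qquad\nu=r^{-n}\sigma,\qquad dm=|\nabla u|^2g\,dY,\qquad h=\frac{\delta}{r^ng}.
\]
The balls $5B_Y$ have radius less than $10r$, so the first hypothesis follows from \eqref{green} and doubling. The second holds because $\omega^X(\Delta_Y)\approx\delta(Y)^{n-1}g(Y)$, by Lemma \ref{lem:w}(d). The third is Lemma \ref{lem:power} for $T\Delta$. The conclusion $\int h\,dm\lesssim1$ is \eqref{CME}.

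It remains to treat $d<\infty$ and $r\ge d/T$. Let $\rho=d/(4T)$. The layer $\{\delta<\rho\}$ is covered by boundedly many balls of radius $2\rho$ centered on $\pom$. By the first case it contributes $\lesssim d^n\lesssim r^n$ to the integral in \eqref{CME}. Now let $I$ be a Whitney cube that meets $B\cap\{\delta\ge\rho\}$. Then $I\subset2B$, and $|Y-x|\le\delta(Y)+d\lesssim\ell(I)$ for $Y\in I$. By Caccioppoli's inequality,
\[
\iint_I|\nabla u|^2\,\delta\,dY\lesssim\ell(I)^n\lesssim\iint_I\frac{dY}{|Y-x|}.
\]
These cubes therefore contribute $\lesssim\iint_{2B}|Y-x|^{-1}\,dY\lesssim r^n$. This completes the proof of Theorem \ref{thm:main}.
\end{proof}

\section{Proof of Theorem \ref{thm:pert}}\label{sec:pert}

The integration by parts below is that of \cite{CHMT}. As in \cite{FP}, it is carried out without sawtooth domains. We also quote the reverse H\"older inequality for $A_\infty$ weights \cite{CF}, which was not needed for Theorem \ref{thm:main}, in the following form. If $\omega_L\in A_\infty(\pom)$, there is $\theta\in(0,1)$ such that
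\begin{equation}\label{RH}
\omega^{X_\Delta}(F)\lesssim\big(\sigma(F)/\sigma(\Delta)\big)^\theta
\end{equation}
for all surface balls $\Delta$ of radius less than $d$ and all Borel sets $F\subset\Delta$.

By symmetry we may assume that $\omega_{L_0}\in A_\infty(\pom)$. In this section $\omega$ and $G$ refer to $L_0$. Let $L_1u=0$ with $|u|\le1$. The proof of (b)$\implies$(a) used the equation for $u$ only through \eqref{green} and Caccioppoli's inequality. So if we establish \eqref{green} for this $u$, say with $M=30$, then \eqref{CME} holds for $L_1$, and Theorem \ref{thm:main} gives $\omega_{L_1}\in A_\infty(\pom)$. Fix $B=B(x,r)$ and $X$ with $30r<\min\{d,\delta(X)\}$, and put $g=G(X,\cdot)$.

\medskip
\noindent\textbf{Step 1: the coefficients.}
Apply Lemma \ref{lem:transfer} in $3B$ with the roles of the two measures exchanged:
\[
\mu=r^{-n}\sigma,\qquad\nu=\frac{\omega^X}{\omega^X(\Delta)},\qquad dm=r^{-n}V\delta\,dY,\qquad h=\frac{r^ng}{\omega^X(\Delta)\,\delta}.
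\]
The first hypothesis follows from the assumption on $V$, and the second from Lemma \ref{lem:w}(d). The third follows from \eqref{RH} for $12\Delta$, a change of pole and doubling. Hence $\iint_{3B\cap\Omega}Vg\,dY\lesssim\omega^X(\Delta)$.

Put $W=|\nabla g|^2/g+g/\delta^2$. Let $I$ be a Whitney cube that meets $2B$, and let $Y_I$ be its center. Then $I\subset3B$. The inequalities of Caccioppoli and Harnack and Lemma \ref{lem:w}(d) give
\begin{equation}\label{whitney}
\iint_IW\,dY\lesssim\iint_I\frac g{\delta^2}\,dY\approx\omega^X(\Delta_{Y_I}).
\end{equation}
Since $\sup_I|P|^2\le\delta^2V$ at each point of $I$, summing over $I$ yields
\begin{equation}\label{coeff}
\iint_{2B\cap\Omega}\Big(|P|^2\,\frac{|\nabla g|^2}g+|\div_CD|^2g\Big)\,dY\lesssim\iint_{3B\cap\Omega}Vg\,dY\lesssim\omega^X(\Delta).
\end{equation}

\medskip
\noindent\textbf{Step 2: the cut-off.}
For the cubes in \eqref{whitney} of a fixed size, the balls $\Delta_{Y_I}$ have bounded overlap and lie in $12\Delta$. Summing a geometric series over the sizes, we get
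\[
\iint_{2B\cap\Omega\cap\{\delta\le2t\}}\delta\,W\,dY\lesssim t\,\omega^X(\Delta),\qquad t>0.
\]
Choose $\phi\in C_c^\infty(2B)$ with $\mathbf 1_B\le\phi\le1$ and $|\nabla\phi|\lesssim1/r$. For $0<\eta<r$, define $\Psi=\phi\,\min\{1,(\delta/\eta-1)_+\}$ in $\Omega$. Then
\[
|\nabla\Psi|\lesssim\sum_{t\in\{\eta,r\}}t^{-1}\mathbf 1_{2B\cap\{\delta\le2t\}}\lesssim\delta^{-1}.
\]
As $|\nabla g|+g/\delta\lesssim\delta W$, it follows that, uniformly in $\eta$,
\begin{equation}\label{cutoff}
\iint_\Omega\big(|\nabla\Psi||\nabla g|+|\nabla\Psi|^2g\big)\,dY\lesssim\iint_\Omega|\nabla\Psi|\,\delta\,W\,dY\lesssim\omega^X(\Delta).
\end{equation}

\medskip
\noindent\textbf{Step 3: integration by parts.}
The function $v=g\Psi^2$ is bounded, belongs to $W^{1,2}(\Omega)$ and has compact support in $\Omega$. In particular $J=\iint_\Omega|\nabla u|^2v\,dY$ is finite. Testing $L_1u=0$ with $2uv$ gives
\begin{equation}\label{parts}
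2\iint_\Omega A_1\nabla u\cdot\nabla u\,v\,dY=\iint_\Omega(P+D-A_0)\nabla(u^2)\cdot\nabla v\,dY.
\end{equation}
Testing $L_0^\top g=0$ with $u^2\Psi^2$ gives
\[
\iint_\Omega A_0\nabla(u^2)\cdot\nabla g\,\Psi^2\,dY=-\iint_\Omega u^2A_0\nabla(\Psi^2)\cdot\nabla g\,dY.
\]
By antisymmetry, $\div(D\nabla w)=\div_CD\cdot\nabla w$ for smooth $w$. By density,
\[
\iint_\Omega D\nabla(u^2)\cdot\nabla v\,dY=-\iint_\Omega\div_CD\cdot\nabla(u^2)\,v\,dY.
\]
Insert the last two identities in \eqref{parts}. Using ellipticity and the bounds on $u$, $\Psi$, $A_0$ and $P$, we obtain
\[
J\lesssim\iint_\Omega|\nabla\Psi||\nabla g|\,dY+\iint_\Omega|\nabla u|\,\Psi\,\big(|\nabla\Psi|\,g+|P||\nabla g|+|\div_CD|\,g\big)\,dY.
\]
By the Cauchy--Schwarz inequality, \eqref{coeff} and \eqref{cutoff}, the right-hand side is $\lesssim\omega^X(\Delta)+J^{1/2}\omega^X(\Delta)^{1/2}$. Hence $J\lesssim\omega^X(\Delta)$, and \eqref{green} follows on letting $\eta\to0$. \qed

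\end{document}
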